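\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Derived $Quot$-schemes via direct images]{Derived $Quot$-schemes as dg manifolds --\\ a short proof via direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

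\begin{abstract}
We give a short proof of the theorem of Borisov, Katzarkov and Sheshmani that derived $Quot$-stacks are represented by dg manifolds of finite type. We tensor the structure sheaves in the tower of Ciocan-Fontanine and Kapranov with relative de Rham complexes of varieties of projectors, and push them forward to a fixed base. No group quotients or invariant theory are needed, and the base can be a single Grassmannian.

\smallskip
\noindent{\bf MSC codes:} 14A30, 14C05, 14D23

\noindent{\bf Keywords:} $Quot$-schemes, dg manifolds, derived schemes, Jouanolou's device
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}
Let $X$ be a complex projective variety with homogeneous ring $R$, and let $M$ be the graded module of a coherent sheaf $\mathcal F$ on $X$. For large $a$, subsheaves of $\mathcal F$ with Hilbert polynomial $h$ correspond to graded submodules of $M_{\geq a}$ with Hilbert function $h$. Keeping only the degrees between $a$ and $t$, Ciocan-Fontanine and Kapranov \cite{CK} constructed a dg manifold $\W_t$ of ${\rm A}_\infty$-submodules. It is affine over
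\[G_t:=\prod_{a\leq s\leq t}\Gr(h(s),M_s),\]
and forgetting the top degree gives a tower
\begin{equation}\label{Tower}
\ldots\longrightarrow\W_{a+2}\longrightarrow\W_{a+1}\longrightarrow\W_a.
\end{equation}
In general no finite stage has the correct tangent complexes (see the introduction to \cite{BKS1}). The \emph{derived $Quot$-stack} is therefore defined as the homotopy limit of (\ref{Tower}) in derived stacks.

Each step of the tower adds a Grassmannian to the ambient scheme, so the limit comes with no evident ambient scheme of its own. \emph{Does it nevertheless have a model that is a dg manifold of finite type?} This asks for a strict global sheaf of dg algebras on a smooth variety, which is more than representability by a derived scheme. For derived $Quot$-schemes in the latter sense see \cite{Ad}, \cite{MPR}.

\subsection{The answer}
Borisov, Katzarkov and Sheshmani proved that such a model exists, with ambient scheme $G_b$ for a large $b$ (\cite{BKS2} \S4). They lift (\ref{Tower}) to a tower with actions of general linear groups and relax an injectivity condition. They then compare three kinds of quotients, using classical invariant theory, to obtain a tower of affine morphisms. This tower is resolved by dg manifolds of infinite type, and a model of finite type is extracted from its limit.

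We prove the same statement working directly with (\ref{Tower}). By Theorem \ref{Main}, \emph{for every $c\geq a$ the derived $Quot$-stack is represented by a dg manifold of finite type with ambient scheme $G_c$}. Smoothness of $X$ is not required.

\smallskip

For large $t$ all cohomology of the structure sheaf of $\W_t$ lives on the classical $Quot$-scheme, which is already embedded in $G_c$. So one would like simply to push the structure sheaves forward to $G_c$. A small example shows what has to be checked. On $\mathbb P^1$, with coordinates $x,y$, take the Koszul algebra of the section $(x,0)$ of $\cO(1)^{\oplus2}$:
\[\cC=\big[\cO(-2)\longrightarrow\cO(-1)^{\oplus 2}\longrightarrow\cO\big].\]
Its cohomology is supported at the point $x=0$ and has length one in each of the degrees $0$ and $-1$. Taking global sections loses the class of degree $-1$, which comes from $H^1(\mathbb P^1,\cO(-2))$. A \v Cech complex would recover this class, but it is not a commutative algebra.

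Now let $J$ be the variety of projectors of rank one on $\C^2$, and let $q\colon J\to\mathbb P^1$ send a projector to its image. The fibers of $q$ are affine lines, so the commutative dg algebra $\cD:=q_*\Omega^\bullet_{J/\mathbb P^1}$ is a resolution of $\cO$. The variety $J$ is affine, so the terms of $\cC\otimes\cD$ have no higher cohomology. Thus $\Gamma(\mathbb P^1,\cC\otimes\cD)$ is a commutative dg algebra with the correct cohomology.

Projectors do the same for every $G_t$, compatibly with forgetting factors. This turns (\ref{Tower}) into a sequence of sheaves of dg algebras on $G_c$. Its colimit has coherent cohomology, and killing cocycles gives a model of finite type.

\smallskip

The tools are known. The affine bundle $J$ is Jouanolou's device \cite{Jo}. Its relative de Rham complex is used as a multiplicative acyclic resolution by Beilinson and Drinfeld (the Dolbeault algebras of \cite{BD} \S4.1). Killing cocycles goes back to Tate \cite{Ta}; it is applied to dg schemes in \cite{CK} \S2.6, and it is also the last step in \cite{BKS2}. Our contribution is to use the first two tools in place of everything that precedes the limit in \cite{BKS2}.

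\subsection*{Contents of the paper}
In Section \ref{One} we recall the tower and show that its classical part and each of its cohomology sheaves stabilize. These facts are not new: \cite{BKS2} obtains them from \cite{CK}. We prove them here so that only the construction of $\W_t$ is taken from these papers. In Section \ref{Two} we move the tower to $G_c$. In Section \ref{Three} we pass to the limit and prove the theorem.

\subsection*{Terminology and notation}
\begin{itemize}
\item Dg algebras are unital and graded commutative over $\C$, with differentials of degree $1$. They are $\mathbb Z_{\leq0}$-graded, except for $\cD_t$ and $\cE_t$ in Section \ref{Two}. Sheaves of dg algebras on a scheme $S$ have quasi-coherent terms and $\cO_S$-linear differentials.
\item A sheaf of dg algebras $\cA$ on $S$ defines a dg scheme $\Spec_S\cA$, whose \emph{classical part} is $\Spec_S\cH^0(\cA)$. A \emph{dg manifold of finite type} is a pair $(S,\cA)$ with $S$ smooth and quasi-projective, where $\cA$, as a graded $\cO_S$-algebra, is locally the free algebra on a sequence of vector bundles of finite rank, one in each negative degree.
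\item A \emph{quasi-isomorphism} of dg schemes is a morphism that induces isomorphisms of the classical parts and of the cohomology sheaves.
\item The stack of a dg scheme is the derived scheme glued from its affine charts \cite{BKS1}, \cite{To}. Quasi-isomorphisms induce equivalences of these stacks. Every chart below has cohomology of finite type in each degree, so the proof also applies on the site used in \cite{BKS1}.
\item The \emph{cone} of $\phi\colon A\to B$ is $K^i=A^{i+1}\oplus B^i$ with $d(z,w)=(dz,\phi(z)-dw)$. To \emph{kill} a cocycle $(z,w)\in K^{-n}$ is to adjoin to $A$ a free generator $v$ of degree $-n$, with $dv=z$ and $\phi(v)=w$.
\item $\Hom_0$ denotes linear maps preserving the degree of homogeneity, and $M_{[a,t]}:=M_{\geq a}/M_{>t}$.
\end{itemize}

\section{Stabilizing the tower}\label{One}

\subsection{Recalling the construction}
The algebra $R=\bigoplus_{s\geq0}\Gamma(X,\cO_X(s))$ is finitely generated, with $R_0=\C$. Put $R_+:=R_{\geq1}$. Let $M$ be a finitely generated graded $R$-module and $h$ a polynomial. We fix $a$ such that
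\begin{equation}\label{Reg}
\begin{gathered}
\text{every graded submodule $N\subseteq M_{\geq a}$ with $\dim N_s=h(s)$}\\
\text{for all $s\geq a$ is generated by $N_a$.}
\end{gathered}
\end{equation}
This is part of the assumption on $a$ in \cite{BKS2} \S2.1. It holds for all large $a$, because subsheaves of a given coherent sheaf with a given Hilbert polynomial have bounded Castelnuovo--Mumford regularity (see \cite{CK} Thm.~1.2.3).

Let $f_0\colon\cN=\bigoplus_s\cN_s\hookrightarrow M_{[a,t]}\otimes\cO_{G_t}$ be the tautological sub-bundle. Then $\W_t=\Spec_{G_t}\cC_t$, where $\cC_t$ is freely generated over $\cO_{G_t}$ by the coefficients of universal homogeneous maps
\[\mu_k\colon R_+^{\otimes k}\otimes\cN\longrightarrow\cN,\qquad
f_k\colon R_+^{\otimes k}\otimes\cN\longrightarrow M_{[a,t]}\otimes\cO_{G_t},\qquad k\geq1,\]
placed in degrees $1-k$ and $-k$ respectively. The differential is given by the identities for an ${\rm A}_\infty$-module and an ${\rm A}_\infty$-morphism, with the usual signs:
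\begin{equation}\label{Diff}
\begin{aligned}
d\mu_k&=\partial\mu_{k-1}+\sum_{0<i<k}\pm\,\mu_i\circ(1^{\otimes i}\otimes\mu_{k-i}),\\
df_k&=\partial f_{k-1}\pm m\circ(1\otimes f_{k-1})+\sum_{0\leq i<k}\pm\,f_i\circ(1^{\otimes i}\otimes\mu_{k-i}).
\end{aligned}
\end{equation}
Here $m$ is the action on $M_{[a,t]}$, and $\partial$ is the alternating sum over multiplications of adjacent arguments from $R_+$; the $\partial$-terms are absent for $k=1$. This is the dg manifold $RG_R(h,M_{[a,t]})$ of \cite{CK}, denoted by $\underline{\mathbb W}_{[a,t]}$ in \cite{BKS2}.

The equation $df_1=0$ says that $\cN$ is a submodule and $\mu_1$ is the induced action, and it implies $d\mu_2=0$. So the classical part of $\W_t$ is the closed subscheme $Q_t\subseteq G_t$ of graded submodules of $M_{[a,t]}$. Each $\cH^i(\cC_t)$ is a coherent sheaf on $Q_t$, since $\W_t$ is of finite type.

\subsection{Stabilizing the classical parts}
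The following argument is a variant of the one in \cite{CK} \S1.4.

\begin{proposition}\label{Classical}
There are $b\geq a$ and a closed subscheme $Q\subseteq G_a$ such that, for all $t\geq b$, the projection $Q_t\to G_a$ is an isomorphism onto $Q$.
\end{proposition}
\begin{proof}
For fixed $s$, the images of the projective morphisms $Q_t\to Q_s$ form a descending chain of closed subsets. Let $Z_s$ be its stable value. The maps $Z_{s+1}\to Z_s$ are surjective, so every closed point of $Z_a$ is the component $N_a$ of a submodule $N$ as in (\ref{Reg}).

Take $t$ so large that $Q_t$ maps into $Z_a$, and let $N'$ be a closed point of $Q_t$. Then $N'_a=N_a$ for such an $N$. Hence $N'_s\supseteq R_{s-a}N_a=N_s$ for $a\leq s\leq t$, and equality holds by dimension. The bundle maps $R_{s-a}\otimes\cN_a\to\cN_s$ on $Q_t$ are thus surjective at all closed points, hence surjective. It follows that a point of $Q_t$ with values in any scheme is determined by its image in $G_a$. So $Q_t\to G_a$ is a proper monomorphism, that is, a closed embedding. These closed subschemes of $G_a$ decrease with $t$, and therefore stabilize.
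\end{proof}

For $t\geq b$ we identify $Q_t$ with $Q$, the classical $Quot$-scheme. It carries the bundles $\cN_s$ for all $s\geq a$, and its closed points are the submodules $N$ in (\ref{Reg}).

\subsection{Stabilizing the cohomology}
We need a standard Hurewicz-type property of the cotangent complex $\LL$ (cf.\ \cite{Lu} \S7.4.3).

\begin{lemma}\label{Hurewicz}
Let $A\to B$ be a morphism of dg algebras that is bijective on $H^0$, and let $K$ be its cone. Suppose that $n\geq1$ and $H^i(K)=0$ for $i>-n$. Then for any morphism $B\to\C$
\[H^{-n}(K)\otimes_{H^0(A)}\C\;\cong\;H^{-n}\big(\LL_{B/A}\otimes^{\mathbf L}_B\C\big).\]
\end{lemma}
\begin{proof}
Killing cocycles of the cone degree by degree, we replace $B$ by a quasi-isomorphic algebra $A[V]$, freely generated over $A$ by a graded space $V$ in degrees $\leq-n$. If $n=1$ we can take $dV^{-1}=0$, because $H^{-1}(B)\to H^{-1}(K)$ is surjective.

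Now $K\simeq A[V]/A$. The top term of this complex is $A^0\otimes V^{-n}$. The preceding one is $(A^{-1}\otimes V^{-n})\oplus(A^0\otimes V^{-n-1})$, with an extra summand $A^0\otimes\Lambda^2V^{-1}$ if $n=1$, on which $d$ vanishes. So the left hand side is the cokernel of the linear part $V^{-n-1}\to V^{-n}$ of $d$ at the given point. This cokernel is also $H^{-n}(\Omega^1_{A[V]/A}\otimes_{A[V]}\C)$, which is the right hand side.
\end{proof}

\begin{proposition}\label{Stable}
For each $n\geq0$, the map $\cH^{-n}(\cC_{t-1})\to\cH^{-n}(\cC_t)$ of coherent sheaves on $Q$ is an isomorphism for all large $t$.
\end{proposition}
\begin{proof}
Let $t>b$ and let $N$ be a closed point of $Q$. The tangent complex of $\W_t$ at $N$ is obtained by linearizing (\ref{Diff}) at the point where only $\mu_1$ and $f_0$ are nonzero. Its elements are collections $(\dot\mu_k,\dot f_k)$, with $\dot f_0$ tangent to $G_t$. Forgetting the $\dot\mu_k$ and reducing the $\dot f_k$ modulo $N$ maps it onto the bar complex
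\begin{equation}\label{Bar}
\Hom_0\big(R_+^{\otimes\bullet}\otimes N,\,(M/N)_{[a,t]}\big).
\end{equation}
The kernel consists of the $\dot\mu_k$ and the $N$-valued $\dot f_k$, for $k\geq1$. The term $f_0\circ\dot\mu_k$ coming from (\ref{Diff}) makes it the cone of an isomorphism, so it is acyclic.

Passing from $t$ to $t-1$ is surjective on (\ref{Bar}), with kernel the complex of linear maps from $(R_+^{\otimes\bullet}\otimes N)_t$ to $M_t/N_t$. Since $R_+^{\otimes\bullet}\otimes N$ computes $\Tor^R(\C,N)$, dualizing gives
\begin{equation}\label{Tor}
H^{-i}\big(\LL_{\W_t/\W_{t-1}}|_N\big)\cong\Tor_i^R(\C,N)_t\otimes(M_t/N_t)^\vee.
\end{equation}

Cover $Q$ by finitely many affine open sets $\Spec S$. On each of them $\bigoplus_{s\geq a}\cN_s$ is an $S$-flat submodule of $S\otimes M$. As $S\otimes R$ is Noetherian, this submodule has a resolution by finitely generated graded free $S\otimes R$-modules. By flatness, the resolution specializes to a free resolution of each $N\in\Spec S$. Let $t$ exceed the degrees of all generators in the terms $0,\ldots,n+1$ of these finitely many resolutions. Then (\ref{Tor}) vanishes for all $N$ and all $i\leq n+1$.

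For such $t$, let $A\to B$ be the map between the stalks at $N$ of the structure sheaves of $\W_{t-1}$ and $\W_t$, and let $K$ be its cone. The map is bijective on $H^0$, and each $H^{i}(K)$ is finitely generated over the local ring $\cO_{Q,N}$. Lemma \ref{Hurewicz} and Nakayama's lemma give, successively, $H^{-1}(K)=\ldots=H^{-n-1}(K)=0$. Hence $H^{-n}(A)\to H^{-n}(B)$ is bijective.
\end{proof}

\section{Moving to a fixed base}\label{Two}
Fix any $c\geq a$ and write $G:=G_c$. From now on $t\geq\max(b,c)$, and $p_t\colon G_t\to G$ is the projection. By Proposition \ref{Classical}, $p_t$ restricts to a closed embedding $Q\hookrightarrow G$ that does not depend on $t$.

\subsection{Tensoring with differential forms}
Consider the affine variety
\[J_t:=\prod_{a\leq s\leq t}\big\{e\in\End(M_s)\;\big|\;e^2=e,\ \operatorname{tr}e=h(s)\big\}\]
and the morphism $q_t\colon J_t\to G_t$ that sends each projector to its image. A projector with a given image is specified by an arbitrary linear map from a fixed complement to that image. So over a product $U$ of standard charts of the Grassmannians we have $q_t^{-1}(U)\cong U\times\mathbb A^r$. We define sheaves of dg $\cO_{G_t}$-algebras
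\[\cD_t:=q_{t*}\Omega^\bullet_{J_t/G_t},\qquad\cE_t:=\cC_t\otimes_{\cO_{G_t}}\cD_t.\]

\begin{proposition}\label{Forms}
For all $i$ the natural maps
\[\cH^i(\cC_t)\longrightarrow\cH^i(\cE_t),\qquad\cH^i(p_{t*}\cE_t)\longrightarrow p_{t*}\cH^i(\cE_t)\]
are isomorphisms.
\end{proposition}
\begin{proof}
We drop the index $t$. Over $U$ as above, $\cE=\cC\otimes_\C\Omega^\bullet(\mathbb A^r)$. The first claim follows from the polynomial Poincar\'e lemma.

Each $\cE^i$ is the direct image under $q$ of a quasi-coherent sheaf on $J$. Since $J$ is affine, so are the morphisms $q$ and $p\circ q$, and therefore $R^jp_*\cE^i=0$ for $j\geq1$. Each $\cH^i(\cE)$ is a coherent sheaf on $Q$, and $p|_Q$ is a closed embedding, so $R^jp_*\cH^i(\cE)=0$ for $j\geq1$ as well. Let $\cZ^i$ and $\cI^i$ be the cocycles and the coboundaries in $\cE^i$. The exact sequences
\[0\to\cZ^{i-1}\to\cE^{i-1}\to\cI^i\to0,\qquad0\to\cI^i\to\cZ^i\to\cH^i(\cE)\to0\]
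give, for $j\geq1$,
\[R^jp_*\cI^i\cong R^{j+1}p_*\cZ^{i-1}\cong R^{j+1}p_*\cI^{i-1}.\]
Iterating until $j$ exceeds $\dim G_t$, we see that all $\cI^i$ are $p_*$-acyclic. Then so are all $\cZ^i$. Thus $p_*$ keeps both sequences exact, which proves the second claim.
\end{proof}

\subsection{Taking direct images}
To return to non-positive degrees we use the subalgebra $\tau_{\leq0}\cE_t\subseteq\cE_t$, consisting of the terms of negative degree and the cocycles of degree $0$. Put
\[\cA_t:=p_{t*}(\tau_{\leq0}\cE_t)=\tau_{\leq0}(p_{t*}\cE_t),\]
where the equality holds because $p_{t*}$ is left exact. The maps $\cC_t\to\tau_{\leq0}\cE_t\leftarrow p_t^*\cA_t$ define morphisms of dg schemes
\begin{equation}\label{Zigzag}
\W_t\longleftarrow\Spec_{G_t}(\tau_{\leq0}\cE_t)\longrightarrow\Spec_G\cA_t.
\end{equation}

\begin{proposition}\label{Towers}
As $t$ varies, (\ref{Zigzag}) is a strictly commutative diagram of three towers, and both arrows in (\ref{Zigzag}) are quasi-isomorphisms.
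\end{proposition}
\begin{proof}
Let $\pi\colon G_{t+1}\to G_t$ be the projection. Forgetting the last projector gives a morphism $J_{t+1}\to J_t$ over $\pi$, and pulling back forms gives $\cD_t\to\pi_*\cD_{t+1}$. Together with $\cC_t\to\pi_*\cC_{t+1}$ this defines a morphism of dg algebras $\cE_t\to\pi_*\cE_{t+1}$. Applying $\tau_{\leq0}$ and then $p_{t*}$, we obtain the transition maps of the middle and right towers. They commute with (\ref{Zigzag}) by construction.

By Proposition \ref{Forms}, the arrows in (\ref{Zigzag}) induce isomorphisms
\[\cH^i(\cC_t)\cong\cH^i(\tau_{\leq0}\cE_t),\qquad\cH^i(\cA_t)\cong p_{t*}\cH^i(\tau_{\leq0}\cE_t).\]
Since $p_t$ embeds $Q$ in $G$, they identify all three classical parts with $Q$, and all three cohomology sheaves of degree $i$ with $\cH^i(\cC_t)$.
\end{proof}

\section{Representing the limit}\label{Three}
Let $\cA:=\varinjlim_t\cA_t$, a sheaf of dg algebras on $G$. For an affine open $U\subseteq G$ we have $\cA(U)=\varinjlim\cA_t(U)$. Filtered colimits preserve quasi-isomorphisms, so this is a homotopy colimit of dg algebras, and $\Spec$ takes it to a homotopy limit of stacks. Homotopy limits commute with restriction to $U$. Hence the morphism
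\[\Spec_G\cA\longrightarrow\operatorname*{holim}_t\,\Spec_G\cA_t\]
is an equivalence over each $U$, and so is an equivalence. By Proposition \ref{Towers} its target is the derived $Quot$-stack. It remains to replace $\cA$ by an algebra of finite type.

\begin{theorem}\label{Main}
Let $a$ satisfy (\ref{Reg}) and let $c\geq a$. The homotopy limit of (\ref{Tower}) in derived stacks is represented by a dg manifold of finite type $(G_c,\cB)$. As a graded $\cO_{G_c}$-algebra, $\cB$ is freely generated by vector bundles $\cV_n$ of finite rank in degrees $-n$, $n\geq1$.
\end{theorem}
\begin{proof}
We have $\cH^i(\cA)=\varinjlim p_{t*}\cH^i(\cC_t)$. By Proposition \ref{Stable} each of these sheaves is coherent, and by Proposition \ref{Classical} the map $\cO_G\to\cH^0(\cA)=\cO_Q$ is surjective.

We construct $\cB_0\subseteq\cB_1\subseteq\ldots$ with compatible morphisms $\phi\colon\cB_n\to\cA$, such that $\cB_n$ is freely generated by $\cV_1,\ldots,\cV_n$ and the cone $K_n$ of $\cB_n\to\cA$ has no cohomology in degrees $\geq-n$. By the surjectivity just noted, we can start with $\cB_0:=\cO_G$.

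Suppose that $\cB_{n-1}$ has been constructed. Its terms are coherent, so $\cH^{-n}(K_{n-1})$ is coherent. The sheaf of cocycles in $K_{n-1}^{-n}$ is quasi-coherent, hence the union of its coherent subsheaves, and one of these surjects onto $\cH^{-n}(K_{n-1})$. As $G$ is projective, that subsheaf is a quotient of a vector bundle $\cV_n$ of finite rank. We obtain a map
\[(z,w)\colon\cV_n\longrightarrow\cB_{n-1}^{1-n}\oplus\cA^{-n},\qquad dz=0,\quad\phi(z)=dw,\]
that induces a surjection onto $\cH^{-n}(K_{n-1})$.

Let $\cB_n$ be obtained from $\cB_{n-1}$ by freely adjoining $\cV_n$ in degree $-n$, with $d|_{\cV_n}=z$ and $\phi|_{\cV_n}=w$. The cone is unchanged in degrees $\geq-n$. In degree $-n-1$ it acquires the summand $\cV_n$, on which the differential is $(z,w)$. So $K_n$ has no cohomology in degrees $\geq-n$, as required.

Put $\cB:=\bigcup_n\cB_n$. Then $(G,\cB)$ is a dg manifold of finite type, and $\cB\to\cA$ is a quasi-isomorphism. Thus $(G,\cB)$ represents the same stack as $\Spec_G\cA$, namely the homotopy limit of (\ref{Tower}).
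\end{proof}

Taking $c$ to be the integer $b$ of \cite{BKS2} gives the main theorem of that paper, with the same ambient scheme. Taking $c=a$ gives a model on the Grassmannian $\Gr(h(a),M_a)$.

\begin{thebibliography}{BKS2}

\bibitem[Ad]{Ad} N.~Adhikari, \emph{Derived quot schemes}, arXiv:2211.13845.

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[BKS1]{BKS1} D.~Borisov, L.~Katzarkov, A.~Sheshmani, \emph{Shifted symplectic structures on derived Quot-stacks I: Differential graded manifolds}, arXiv:1908.03021.

\bibitem[BKS2]{BKS2} D.~Borisov, L.~Katzarkov, A.~Sheshmani, \emph{Shifted symplectic structures on derived Quot-stacks II: Derived Quot-schemes as dg manifolds}, arXiv:2312.02815.

\bibitem[CK]{CK} I.~Ciocan-Fontanine, M.~Kapranov, \emph{Derived Quot schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 403--440.

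\bibitem[Jo]{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, in: Algebraic K-theory I, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MPR]{MPR} S.~Monavari, E.~Pavia, A.~T.~Ricolfi, \emph{Derived hyperquot schemes}, arXiv:2409.16858.

\bibitem[Ta]{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem[To]{To} B.~To\"en, \emph{Derived algebraic geometry}, EMS Surv. Math. Sci. 1 (2014), 153--240.

\end{thebibliography}

\end{document}
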